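# The Capacity Region of Linear Precoding in Large Correlated MISO Broadcast Channels with Imperfect CSIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Shannon capacity region of linear precoding in large MISO broadcast channels with per-user correlation and imperfect channel state information at the transmitter (CSIT). The numbers of users and of separately encoded streams grow at most linearly with the number $M$ of antennas. Codes and decoders are arbitrary, and the precoder is any causal function of the channel estimates. The model therefore includes globally optimized beamforming, scheduling, rate splitting, successive cancellation, improper signaling and lattice codes. We prove that the capacity region lies within $\ell^1$-distance $o(M)$ of a deterministic region defined by a fixed-point equation, uniformly over the correlation matrices and CSIT qualities. Weighted regularized zero-forcing (RZF) with Gaussian codebooks and single-user decoding attains this region. Its known large system rates are thus fundamental limits of linear precoding. We also obtain the region in closed form for uncorrelated antennas, the sum capacity under common correlation, and a lower bound on the loss to dirty-paper coding.

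## I. Introduction

With perfect CSIT, dirty-paper coding (DPC) achieves the capacity region of the multi-antenna Gaussian broadcast channel [2], [3]. Practical transmitters use a simpler architecture. They encode their data streams separately and multiply the coded symbols by a matrix computed from the channel estimates. The standard choice of this matrix is RZF [4].

Wagner, Couillet, Debbah and Slock [1] analyzed RZF when the numbers $M$ of antennas and $K$ of users are both large. They allowed per-user correlation and imperfect CSIT, derived deterministic equivalents of the rates, and optimized the regularization, powers, load and feedback. All of these rates are lower bounds on what the architecture can deliver. There are three ways in which one might hope to exceed them.

First, the beams, powers and active users can be optimized for each channel realization. This problem is nonconvex, and the usual algorithms find only stationary points [5], [6]. Second, receivers can decode part of the interference, as in rate splitting [13]. Third, the codes can make the interference less harmful than Gaussian noise, for instance through improper signaling [15] or lattice alignment [16]. Each of these techniques is useful in small networks. Bounding their combined effect is difficult, because separate encoders turn the system into a $K$-user interference network.

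We show that, at any fixed signal-to-noise ratio (SNR), all three together yield a vanishing gain per antenna over weighted RZF.

### A. Related Literature

Large system results on optimal linear precoders assume Gaussian signaling with interference treated as noise. Power minimization for prescribed signal-to-interference-plus-noise ratios (SINRs) and max-min fairness are treated in [8]–[10]. The stationarity conditions of the weighted sum rate are studied in [11]. To our knowledge, these works do not identify the global optimum of the weighted sum rate, and they give no converse for general codes. The converse of Davoodi and Jafar [14] covers general codes under imperfect CSIT, but concerns degrees of freedom in fixed dimension.

The achievability part of our result uses known tools. These are uplink–downlink duality [3], precoders regularized by the error covariances [7], and a fixed-point equation of the type introduced in [1]. The contribution is the converse. It borrows the weighted mean square error representation of rates [5], [6], concentration of resolvents [22], and the Wasserstein continuity of entropy [21]. It also borrows the idea of weakening correlations by revealing a faint Gaussian observation [18], [19].

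### B. Contributions of the Present Work

- We bound the weighted sum rate simultaneously for all precoders of small spectral norm, even when each receiver may count a low-dimensional subspace of the symbols as useful signal (Theorem 1).
- We reduce arbitrary codes and decoders to that setting, and so obtain the capacity region of linear precoding (Theorem 2).
- Under common correlation, we show that equal weights on a fixed set of users achieve the sum capacity. With uncorrelated antennas or perfect CSIT, the RZF precoder of [1] at its best load is then optimal among all linearly precoded codes.
- For $K=M$ and perfect CSIT, we show that every linearly precoded code loses at least $\log\log\rho-o(1)$ nats per antenna to DPC as the SNR $\rho$ grows.

Section II defines the model. Section III states the two theorems, Section IV treats the sum capacity, and Section V concludes. The long proofs are in Appendices I–III, and Appendix IV collects the lemmas they use.

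*Notation:* Logarithms are natural. We write $\|\cdot\|$ for the Euclidean or spectral norm and $\|\cdot\|_F$ for the Frobenius norm. The symbol $\preceq$ denotes the semidefinite order, and inequalities between vectors are coordinatewise.

## II. System Model

### A. Transmission Model

At time $t=1,\dots,n$, user $k$ receives
$$y_k(t)=\mathbf h_k(t)^{\mathsf H}\mathbf x(t)+n_k(t),$$
with independent noises $n_k(t)\sim\mathcal{CN}(0,1)$. Let $\mathbf H(t)$ be the $K\times M$ matrix with rows $\mathbf h_k(t)^{\mathsf H}$, and let $\hat{\mathbf H}(t)$ be its estimate at the transmitter.

A *linearly precoded code* has the following components.

- There are independent uniform messages $W_{jk}$, for $j\le J$ and $k\le K$, some of which may be trivial. User $k$ wants $W_k=(W_{jk})_j$, of rate $R_k=H(W_k)/n$.
- A control variable $U$ is a function of $\hat{\mathbf H}(1),\dots,\hat{\mathbf H}(n)$.
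- Encoder $j$ maps $(W_{jk})_k$ and $U$ in an arbitrary way to symbols $s_j(1),\dots,s_j(n)\in\mathbb R^d$.
- Precoding matrices $\mathbf G_j(t)\in\mathbb C^{M\times d}$ are arbitrary measurable functions of $t$, $U$ and $\hat{\mathbf H}(1),\dots,\hat{\mathbf H}(t)$.
- Decoder $k$ is an arbitrary function of $y_k(1),\dots,y_k(n)$ and of all channels and estimates.

The transmitted vector is
$$\mathbf x(t)=\sum_{j=1}^J\mathbf G_j(t)s_j(t).$$
As in [1], the mean of $\|\mathbf x(t)\|^2$ over the messages is at most $\rho$, for every $t$ and every channel realization. Real symbols with $d=2$ cover complex linear and widely linear precoding. An encoder that serves several users produces a common stream.

**Assumption 1.** The constants $\rho>0$ and $\kappa\ge2$ are fixed, and $K\le\kappa M$, $J\le\kappa M$, $d\le\kappa$.

**Assumption 2.** The control variable takes at most $\exp(nM^{3/2})$ values.

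Assumption 2 leaves ample room for scheduling decisions and link adaptation. It prevents the encoders from learning the whole channel matrix, which takes on the order of $M^2$ nats per channel use.

The *capacity region of linear precoding*, $\mathcal C_{\rm lin}$, is the closure of the set of rate vectors achieved by such codes with vanishing error probability as $n\to\infty$.

### B. Channel Model

We write $\mathbf h_k=\hat{\mathbf h}_k+\mathbf e_k$, where
$$\hat{\mathbf h}_k\sim\mathcal{CN}(0,\Phi_k),\qquad \mathbf e_k\sim\mathcal{CN}(0,\Xi_k).$$
Estimates and errors are independent of each other, across users and across time. The Gaussian model of [1], with correlation $\Theta_k$ and distortion $\tau_k^2$, corresponds after rescaling the estimate to $\Phi_k=(1-\tau_k^2)\Theta_k$ and $\Xi_k=\tau_k^2\Theta_k$.

**Assumption 3.** $\Phi_k+\Xi_k\preceq I_M$ for all $k$.

Any other uniform bound can be absorbed into $\rho$. Assumptions 1–3 hold throughout.

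We often identify $\mathbb C^M$ with $\mathbb R^{2M}$. We then put $H_k=[\mathbf h_k,\ \mathrm i\mathbf h_k]\in\mathbb R^{2M\times2}$, so that $H_k^{\mathsf T}\mathbf x$ lists the real and imaginary parts of $\mathbf h_k^{\mathsf H}\mathbf x$. We define $\hat H_k$ in the same way. The covariances of $\hat{\mathbf h}_k$ and $\mathbf e_k$ as real vectors are denoted by $\underline\Phi_k$ and $\underline\Xi_k$. They equal one half of the real representations of $\Phi_k$ and $\Xi_k$.

## III. A Deterministic Equivalent of the Capacity Region

Let $\mathcal Q=\{q\in\mathbb R_+^K:\sum_kq_k\le\rho\}$. For $q\in\mathcal Q$ and $R\in\mathbb R_+^K$, define
$$T(q,R)=\Big(I_M+\sum_jq_j\big(\Xi_j+e^{-R_j}\Phi_j\big)\Big)^{-1},\qquad \varphi_q(R)_k=\log\big(1+q_k\operatorname{tr}\Phi_kT(q,R)\big).$$

**Proposition 1.** The map $\varphi_q$ has a unique fixed point $R^\circ(q)$, which is continuous in $q$. For every $R\in\mathbb R_+^K$:

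(a) $\|R-R^\circ(q)\|_\infty\le(1+\rho)\|R-\varphi_q(R)\|_\infty$;

(b) if $\varphi_q(R)\ge R$, then $R^\circ(q)\ge R$.

*Proof:* Put $S=\sum_jq_je^{-R_j}\Phi_j$. Since $S\preceq\rho I$ and $T^{-1}\succeq I+S$, we have $TST\preceq\frac\rho{1+\rho}T$. The Jacobian of $\varphi_q$ has nonnegative entries, and its $k$th row sums to
$$\frac{q_k\operatorname{tr}\Phi_kTST}{1+q_k\operatorname{tr}\Phi_kT}\le\frac\rho{1+\rho}.$$
Thus $\varphi_q$ is a monotone contraction in the sup norm, which gives all the claims. ∎

Let $\mathcal R^\circ$ be the set of nonnegative vectors dominated by a convex combination of the points $R^\circ(q)$, $q\in\mathcal Q$. For $\mu\in[0,1]^K$, its support function is
$$f^\circ(\mu)=\max_{q\in\mathcal Q}\sum_k\mu_kR_k^\circ(q).$$

### A. Precoding with Receiver Side Information

For a real $2M\times N$ matrix $G$ and an orthogonal projection $\Pi$ on $\mathbb R^N$, define
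$$\Sigma_k=(1+\operatorname{tr}\underline\Xi_kGG^{\mathsf T})I_2+\hat H_k^{\mathsf T}GG^{\mathsf T}\hat H_k,$$
$$r_k(G,\Pi)=\frac12\log\frac{\det\Sigma_k}{\det(\Sigma_k-\hat H_k^{\mathsf T}G\Pi G^{\mathsf T}\hat H_k)}.$$
This is the Gaussian rate obtained when user $k$ counts all symbol directions in the range of $\Pi$ as useful signal. The next theorem is the random matrix part of the converse.

**Theorem 1.** Given $\epsilon>0$ and $D\ge1$, there exist $c>0$ and $M_0$, depending only on $\epsilon,D,\rho,\kappa$, with the following property. Let $M\ge M_0$, $1\le\theta\le M^{1/4}$ and $\mu\in[0,1]^K$. Let $\mathcal L$ be a deterministic list of at most $M^{DM}$ tuples $(\Pi_1,\dots,\Pi_K)$ of projections, each with $\sum_k\operatorname{rank}\Pi_k\le DM$.

Outside an event of probability at most $\exp(-cM^2/\theta)$, the bound $\|\hat{\mathbf H}\|^2\le DM$ implies
$$\sum_{k:\ \|\hat H_k^{\mathsf T}G\|_F\le D}\mu_k\,r_k(G,\Pi_k)\le f^\circ(\mu)+\epsilon M \tag{1}$$
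for all tuples in $\mathcal L$ and all $G$ with $\|G\|_F^2\le2\rho$ and $\|G\|^2\le\theta/M$.

*Proof:* See Appendix I. ∎

### B. Arbitrary Codes and Decoders

**Theorem 2.** For every $\epsilon>0$ there exists $M_0(\epsilon,\rho,\kappa)$ such that the following hold for all $M\ge M_0$, all $K\le\kappa M$ and all $\Phi_k,\Xi_k$.

(i) Every point of $\mathcal C_{\rm lin}$ lies within $\ell^1$-distance $\epsilon M$ of $\mathcal R^\circ$.

(ii) Every point of $\mathcal R^\circ$ lies within $\ell^1$-distance $\epsilon M$ of $\mathcal C_{\rm lin}$. For this it suffices to use one Gaussian codebook per user, single-user decoding, and time sharing among precoders with beam directions
$$\Big(I_M+\sum_jq_j\big(\hat{\mathbf h}_j\hat{\mathbf h}_j^{\mathsf H}+\Xi_j\big)\Big)^{-1}\hat{\mathbf h}_k, \tag{2}$$
where the weights $q\in\mathcal Q$ do not depend on the channel realization.

*Proof:* Part (i) is proved in Appendix II and part (ii) in Appendix III. ∎

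**Remark 1.** The theorem is a first-order statement at fixed SNR. It is compatible with the gains of rate splitting in [13], which come from a few common streams and are of smaller order than $M$.

**Corollary 1.** Under Gaussian signaling and single-user decoding, the supremum of $\sum_k\mu_k\mathbb E\log(1+\mathrm{SINR}_k)$ over all precoders $\mathbf G(\hat{\mathbf H})$ is $f^\circ(\mu)+o(M)$, uniformly in $\mu\in[0,1]^K$.

*Proof:* These rates belong to $\mathcal C_{\rm lin}$, and the scheme of Appendix III is of this type. ∎

**Corollary 2.** Let $\Phi_k=\phi_kI$ with $\phi_k>0$, and let $\Xi_k=\xi_kI$. Put $\rho_k=\rho\phi_k/(1+\rho\xi_k)$. Then $\mathcal R^\circ$ is the convex hull of the vectors $(\log(1+\gamma_k))_k$ with $\gamma_k\ge0$ and
$$\sum_k\Big(\frac{\gamma_k}{\rho_k}+\frac{\gamma_k}{1+\gamma_k}\Big)\le M. \tag{3}$$

*Proof:* Write $T=mI$ and $\gamma_k=e^{R_k^\circ}-1$. The fixed-point equations become
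$$\gamma_k=Mm\,q_k\phi_k,\qquad Mm=M-\sum_k\Big(\frac{\gamma_k\xi_k}{\phi_k}+\frac{\gamma_k}{1+\gamma_k}\Big).$$
They determine $m$ and $q$ from $\gamma$. The conditions $m>0$ and $\sum_kq_k\le\rho$ are together equivalent to (3). ∎

The term $\gamma_k/(1+\gamma_k)$ is the effective bandwidth found by Tse and Hanly [12] for linear receivers. By Theorem 2, no choice of codes or decoders avoids this cost in the linearly precoded downlink.

## IV. Sum Capacity and Optimal Number of Users

Let $C_{\rm sum}$ denote the largest sum rate in $\mathcal C_{\rm lin}$.

### A. Common Correlation

**Corollary 3.** Let $\Phi_k=\Phi\ne0$ and $\Xi_k=\Xi$ for all $k$. Then
$$C_{\rm sum}=\max_{1\le L\le K}L\log(1+\gamma^{(L)})+o(M),$$
where $\gamma^{(L)}$ is the positive solution of
$$\gamma=\frac1L\operatorname{tr}\Phi\Big(\frac1\rho I+\Xi+\frac{\Phi}{1+\gamma}\Big)^{-1}.$$

*Proof:* The weights $\rho/L$ on $L$ users give the rate $\log(1+\gamma^{(L)})$ to each of them. It remains to show that no other $q\ne0$ does better.

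Let $x=\operatorname{tr}\Phi T$ at the fixed point, so that $\gamma_k=q_kx$. Define real numbers $\ell,\gamma>0$ by
$$\ell\gamma=\sum_k\gamma_k,\qquad \frac{\ell\gamma}{1+\gamma}=\sum_k\frac{\gamma_k}{1+\gamma_k}.$$
Then $\gamma$ is the mean of the positive $\gamma_k$ under weights proportional to $\gamma_k/(1+\gamma_k)$. The function $1+1/z$ is convex, and $(1+1/z)\log(1+z)=\int_0^1\frac{1+z}{1+sz}\,ds$ is concave. Jensen's inequality therefore gives $\ell\le K$ and $\sum_k\log(1+\gamma_k)\le\ell\log(1+\gamma)$.

The equation for $x$ reads
$$\gamma=\operatorname{tr}\Phi\Big(\frac x\gamma I+\ell\,\Xi+\frac{\ell\,\Phi}{1+\gamma}\Big)^{-1},$$
and the power constraint gives $x/\gamma\ge\ell/\rho$. If $L=\lfloor\ell\rfloor\ge1$, Proposition 1(b) shows that $\gamma^{(L)}\ge\gamma$. In all cases, rounding $\ell$ down loses at most $\log(1+\gamma)\le\log(1+\rho M)$. ∎

In the normalization of [1], the beams (2) for the $L$ active users are the columns of
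$$\Big(\hat{\mathbf H}^{\mathsf H}\hat{\mathbf H}+\frac L{1-\tau^2}\big(\rho^{-1}I+\tau^2\Theta\big)\Big)^{-1}\hat{\mathbf H}^{\mathsf H}.$$
When $\Theta=I$ or $\tau=0$, this is the optimized RZF precoder of [1, Sec. IV], and $\gamma^{(L)}$ is the SINR computed there.

### B. Loss to Dirty-Paper Coding

**Corollary 4.** Let $\Phi_k=I$ and $\Xi_k=0$, and let $K/M$ tend to a limit $\ell_0\ge1$. Then, as $\rho\to\infty$,
$$\lim_{M\to\infty}\frac{C_{\rm sum}}M=\log\rho-\log\log\rho-1+o(1). \tag{4}$$

*Proof:* Put $\chi(\gamma)=\gamma/\rho+\gamma/(1+\gamma)$. Since $L\chi(\gamma^{(L)})=M$, the limit is the maximum of $\log(1+\gamma)/\chi(\gamma)$ subject to $\chi(\gamma)\ge1/\ell_0$.

For $\gamma\le\sqrt\rho$, this ratio is at most $\frac12\log\rho+2$. For larger $\gamma$, it equals $\log\gamma/(1+\gamma/\rho)+o(1)$ uniformly. The maximum $v$ of the latter function satisfies $ve^v=\rho/e$. It is attained at $\gamma=\rho/v$, which is feasible for large $\rho$. This gives (4). ∎

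For $K=M$, DPC achieves $\mathbb E\log\det(I+\frac\rho M\mathbf H^{\mathsf H}\mathbf H)\ge M(\log\rho-1)-o(M)$ [3], [23]. Comparison with (4) gives the loss stated in Section I.

**Remark 2.** The role of Assumption 2 can be seen from ergodic interference alignment [17]. Take $K=2M$ in Corollary 4. Encoders with unlimited channel knowledge could repeat their symbols at two times whose channel matrices have nearly orthogonal column spaces. With pseudo-inverse precoding, adding the two outputs then cancels the interference. The resulting sum rate is about $M\log(1+\rho/2)$, which exceeds (4) at high SNR. This observation is not used in the proofs.

## V. Conclusion

In large MISO broadcast channels, weighted RZF with single-user decoding achieves the capacity region of linear precoding up to a vanishing loss per antenna. This holds for all uniformly bounded correlation matrices and all CSIT qualities, and the optimal weights depend only on channel statistics. The proof gives no useful speed of convergence. It also does not cover channels that stay constant over many uses, or a number of streams that grows faster than $M$.

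## Appendix I: Proof of Theorem 1

We first treat an uplink with fixed weights. We then bound the downlink by an uplink whose weights depend on the channel, and remove that dependence by concentration. Constants in this appendix may depend on $\epsilon,D,\rho,\kappa$ and on the constant $D'$ below.

### A. Deterministic Equivalent for Fixed Weights

Let $Y_1,\dots,Y_K$ be real $2\times2$ matrices such that
$$\sum_k\|Y_k\|_F^2\le2\rho,\qquad \|Y_k\|_F^2\le D'/M. \tag{5}$$
Put $B_k=\hat H_kY_k$ and $B=[B_1,\dots,B_K]$, and define
$$A_0=I+\sum_k\|Y_k\|_F^2\,\underline\Xi_k,\qquad A=A_0+BB^{\mathsf T},\qquad \mathcal U=B^{\mathsf T}A^{-1}B. \tag{6}$$
The $2\times2$ blocks of $\mathcal U$ are denoted by $\mathcal U_{jk}$.

**Proposition 2.** Let the $Y_k$ be deterministic. Put $x_k=\mathbb E\operatorname{tr}\underline\Phi_kA^{-1}$ and $\Gamma_k^\circ=x_kY_k^{\mathsf T}Y_k$. The following hold uniformly in $k$.

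(a) $\mathbb E\,\mathcal U_{jk}=0$ for $j\ne k$, and $\mathbb E\,\mathcal U_{kk}=I-(I+\Gamma_k^\circ)^{-1}+O(M^{-1/2})$.

(b) Some $\bar R\in\mathcal R^\circ$ satisfies $\frac12\log\det(I+\Gamma_k^\circ)=\bar R_k+O(M^{-1/2})$. If $Y_k=\sqrt{q_k}I_2$ for all $k$, one may take $\bar R=R^\circ(q)$.

*Proof:* Changing the sign of $\hat{\mathbf h}_k$ changes the sign of $\mathcal U_{jk}$ for $j\ne k$, so these blocks have mean zero.

Let $A_{[k]}=A-B_kB_k^{\mathsf T}$. For $\|X\|\le1$, we have $|\operatorname{tr}X(A^{-1}-A_{[k]}^{-1})|\le2$. The Efron–Stein inequality then gives $\operatorname{Var}\operatorname{tr}XA^{-1}=O(M)$ for deterministic $X$. Together with Lemma 1(c), this yields
$$B_k^{\mathsf T}A_{[k]}^{-1}B_k=\Gamma_k^\circ+O(M^{-1/2})\quad\text{in }L^2. \tag{7}$$
Part (a) follows from (7) and the identity
$$A^{-1}B_k=A_{[k]}^{-1}B_k\big(I+B_k^{\mathsf T}A_{[k]}^{-1}B_k\big)^{-1}. \tag{8}$$

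For (b), let $q_{k1},q_{k2}$ be the eigenvalues of $Y_k^{\mathsf T}Y_k$. Put
$$\omega_k=\operatorname{tr}Y_k(I+\Gamma_k^\circ)^{-1}Y_k^{\mathsf T}=\sum_{i=1}^2\frac{q_{ki}}{1+q_{ki}x_k},\qquad \tilde T=\Big(A_0+\sum_k\omega_k\underline\Phi_k\Big)^{-1}.$$
With $X=\tilde T\underline\Phi_j$, the resolvent identity gives
$$\operatorname{tr}\underline\Phi_j(A^{-1}-\tilde T)=\sum_k\Big(\omega_k\operatorname{tr}\underline\Phi_kXA^{-1}-\operatorname{tr}B_k^{\mathsf T}XA^{-1}B_k\Big).$$
Each summand is $O(M^{-1/2})$ in $L^1$, by (7), (8) and Lemma 1(c). The antisymmetric term of that lemma drops out because $Y_k(I+\Gamma_k^\circ)^{-1}Y_k^{\mathsf T}$ is symmetric. Taking expectations and returning to complex matrices, we obtain
$$x_j=\operatorname{tr}\Phi_j\bigg(I+\frac12\sum_{k,i}q_{ki}\Big(\Xi_k+\frac{\Phi_k}{1+q_{ki}x_k}\Big)\bigg)^{-1}+O(\sqrt M). \tag{9}$$

Choose $q_k'$ uniformly from $\{q_{k1},q_{k2}\}$, independently over $k$. Then $\sum_kq_k'$ has mean at most $\rho$ and variance $O(1/M)$. Scale $q'$ down, if necessary, to obtain $q\in\mathcal Q$. The scale factor is $1-O(M^{-1/2})$ in $L^1$.

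Put $R_k=\log(1+q_kx_k)$. By independence and (5), the matrix $T(q,R)^{-1}$ differs from the matrix inverted in (9) by $O(1)$ in expected Frobenius norm. Hence $\mathbb E\max_j|x_j-\operatorname{tr}\Phi_jT(q,R)|=O(\sqrt M)$. Since $q_j\le D'/M$, it follows that $\mathbb E\|R-\varphi_q(R)\|_\infty=O(M^{-1/2})$.

Finally, $\mathbb ER_k=\frac12\log\det(I+\Gamma_k^\circ)+O(M^{-1/2})$. Proposition 1(a) now proves (b) with $\bar R=\mathbb ER^\circ(q)$. ∎

### B. Passage to the Uplink

Assume $\|\hat{\mathbf H}\|^2\le DM$, and fix $G$ and a tuple in $\mathcal L$. For each user in the sum (1), let $V_k\in\mathbb R^{N\times2}$ consist of the right singular vectors of $\hat H_k^{\mathsf T}G\Pi_k$ with nonzero singular value, padded with zero columns. For the other users, put $V_k=0$. Define
$$F_k=\hat H_k^{\mathsf T}GV_k,\qquad \Gamma_k=F_k^{\mathsf T}(\Sigma_k-F_kF_k^{\mathsf T})^{-1}F_k.$$
Then $0\preceq\Gamma_k\preceq D^2I$ and $F_k^{\mathsf T}\Sigma_k^{-1}F_k=I-(I+\Gamma_k)^{-1}$. The left side of (1) equals $\frac12\sum_k\mu_k\log\det(I+\Gamma_k)$.

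Put $L_k=\sqrt{\mu_k}(I+\Gamma_k)^{1/2}$ and $Y_k'=\Sigma_k^{-1}F_kL_k$. Substitution gives
$$\sigma:=\sum_k\mu_k\operatorname{tr}\Gamma_k=\sum_k\operatorname{tr}Y_k'^{\mathsf T}F_kL_k=\sum_k\operatorname{tr}Y_k'^{\mathsf T}\Sigma_kY_k'.$$
If $\sigma\le\epsilon M$, then (1) holds. Otherwise $\nu=\sum_k\|Y_k'\|_F^2$ lies between two positive constant multiples of $M$. Thus the matrices $Y_k=\sqrt{2\rho/\nu}\,Y_k'$ satisfy (5) for a constant $D'$.

Use these matrices in (6), and let $V=[V_1L_1,\dots,V_KL_K]$. Since $\|G\|_F^2\le2\rho=\sum_k\|Y_k\|_F^2$, we have
$$\operatorname{tr}G^{\mathsf T}AG\le\frac{2\rho}\nu\sigma,\qquad \operatorname{tr}B^{\mathsf T}GV=\sqrt{\frac{2\rho}\nu}\,\sigma. \tag{10}$$

Let $\bar V$ be obtained from $V$ by clipping its singular values at $\sqrt\Lambda$. The nuclear norm of $V-\bar V$ is at most $\|V\|_F^2/\sqrt\Lambda\le CM/\sqrt\Lambda$. Since $\|B\|\le C$ and $\|G\|^2\le\theta/M$,
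$$|\operatorname{tr}B^{\mathsf T}G(V-\bar V)|\le C\sqrt{M\theta/\Lambda}.$$
Put $\Psi=\operatorname{tr}\mathcal U\bar V^{\mathsf T}\bar V$. By the Cauchy–Schwarz inequality, $\operatorname{tr}B^{\mathsf T}G\bar V\le(\Psi\operatorname{tr}G^{\mathsf T}AG)^{1/2}$. With (10), this gives $\sigma\le\sqrt{\sigma\Psi}+CM\sqrt{\theta/\Lambda}$. Choosing $\Lambda$ to be a sufficiently large constant multiple of $\theta$, we obtain
$$\sigma\le\Psi+\epsilon M. \tag{11}$$

### C. Uniformity over the Weights

The quantity $\Psi$ depends on $G$ only through the parameters $(Y_k,\Gamma_k,V_k)_k$. Call these parameters admissible if (5) holds, $0\preceq\Gamma_k\preceq D^2I$, $\|V_k\|\le1$, and $V_k=\Pi_kV_k$ for some tuple in $\mathcal L$.

Fix deterministic admissible parameters. Since $\bar V^{\mathsf T}\bar V\preceq V^{\mathsf T}V$, the $k$th diagonal block of $\bar V^{\mathsf T}\bar V$ is at most $L_k^2$. Proposition 2(a) gives
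$$\mathbb E\Psi\le\sum_k\mu_k\operatorname{tr}(I+\Gamma_k)\big(I-(I+\Gamma_k^\circ)^{-1}\big)+O(\sqrt M).$$
Apply $\log\det X\le\operatorname{tr}X-2$ to $X=(I+\Gamma_k)(I+\Gamma_k^\circ)^{-1}$, and then use Proposition 2(b). This shows that
$$\Psi':=\Psi-\sum_k\mu_k\big(\operatorname{tr}\Gamma_k-\log\det(I+\Gamma_k)\big)$$
has mean at most $2f^\circ(\mu)+O(\sqrt M)$.

We have $\mathcal U=I-(I+B^{\mathsf T}A_0^{-1}B)^{-1}$, and the map $X\mapsto(I+X^{\mathsf T}X)^{-1}$ is $1$-Lipschitz in the Frobenius norm. Also $\|\bar V^{\mathsf T}\bar V\|_F^2\le C\Lambda M$. By (5), $\Psi'$ is therefore a $C\sqrt\theta$-Lipschitz function of the standard Gaussian variables that generate $\hat{\mathbf H}$. Lemma 1(a) gives, for large $M$,
$$\Pr\big(\Psi'>2f^\circ(\mu)+\epsilon M/2\big)\le\exp(-2cM^2/\theta).$$

For each tuple in $\mathcal L$, the admissible parameters form a set of dimension $O(M)$ and diameter $O(\sqrt M)$. Clipping is the projection onto a convex set and is thus $1$-Lipschitz. Hence, when $\|\hat{\mathbf H}\|^2\le DM$, the Lipschitz constant of $\Psi'$ in the parameters is polynomial in $M$. A net of $\exp(O(M\log M))$ admissible points therefore approximates $\Psi'$ to within $1$, over the whole list.

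Since $M^2/\theta\ge M^{7/4}$, a union bound gives $\Psi'\le2f^\circ(\mu)+\epsilon M$ for all admissible parameters, outside an event of the stated probability. Combining this with (11) proves (1). ∎

## Appendix II: Proof of Theorem 2(i)

We give the receivers side information under which the interference is a sum of many independent terms, and hence nearly Gaussian. We then show that what each receiver privately knows about the current symbols is essentially confined to a small subspace. These subspaces depend only weakly on the current channel, so Theorem 1 applies.

The region $\mathcal R^\circ$ is compact, convex and closed downward in $\mathbb R_+^K$. By the minimax theorem, the $\ell^1$-distance from $R\ge0$ to $\mathcal R^\circ$ is $\max_{\mu\in[0,1]^K}(\sum_k\mu_kR_k-f^\circ(\mu))$. It therefore suffices to fix $\mu$ and a small $\epsilon>0$, and to prove
$$\sum_k\mu_kR_k\le f^\circ(\mu)+C\epsilon M+o(M). \tag{12}$$
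Here and throughout this appendix, $C$ depends only on $\rho$ and $\kappa$. Two further constants, $\lambda>0$ and an integer $g$, are chosen in part D as functions of $\epsilon,\rho,\kappa$. All $o(\cdot)$ terms refer to $M\to\infty$ and are uniform in the code and its length.

### A. Normalization

Assign each encoder independently and uniformly to one of $g$ groups. We condition on this assignment and on all channels and estimates. Thus $\mathbb E$, entropies and mutual informations refer to messages and noises only. The symbol $\operatorname{Av}$ denotes the average over the channels, the estimates, the assignment and a uniform time $t$.

Subtract the means of the symbols, which the receivers know, and whiten each $s_j(t)$. After scaling the outputs by $\sqrt2$, the model takes the real form
$$y_k=H_k^{\mathsf T}Gs+n_k,\qquad \operatorname{Cov}s\preceq I_N,\qquad \|G\|_F^2\le2\rho,$$
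with $N=Jd$, $\mathbb Es=0$ and $n_k\sim\mathcal N(0,I_2)$. A subscript $j$ or $b$ restricts symbols or columns to encoder $j$ or group $b$. By Lemma 1(b),
$$\operatorname{Av}\sum_k\|H_k^{\mathsf T}G\|_F^2\le CM. \tag{13}$$
The same bound holds with $\hat H_k$ in place of $H_k$, and for any random matrix whose squared Frobenius norm is at most $2\rho$.

Take $n$ so large that Fano's inequality gives $R_k\le\frac1n\operatorname{Av}I(W_k;y_k^n)+1/K$. In particular, (13) implies $\sum_kR_k\le CM$.

*Splitting the precoder.* Let $m=\lceil\epsilon^{-2}\rceil$ and $\eta=1/(4m)$. Consider the $m$ disjoint intervals
$$(\theta/M,\ \theta M^\eta/M],\qquad \theta\in\{1,M^\eta,\dots,M^{(m-1)\eta}\}.$$
For one of them, the squared singular values of $G$ in the interval have average sum at most $2\rho\epsilon^2$. Fix this $\theta$. Split the singular value decomposition into the parts above, inside and below the interval:
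$$G=G^{\rm hi}+G^{\rm mid}+G^{\rm lo}.$$
Then $\|G^{\rm lo}\|^2\le\theta/M$, and $G^{\rm hi}$ has rank at most $r=\lceil2\rho M^{1-\eta}/\theta\rceil$.

The matrices of rank at most $r$ and squared Frobenius norm at most $2\rho$ have a $1/M$-net of size $\exp(CrM\log M)$. Let $\tilde G(t)$ be a net point nearest to $G^{\rm hi}(t)$. By Assumption 2 and $\theta M^\eta\le M^{1/4}$, the variable $\tilde U=(U,\tilde G(1),\dots,\tilde G(n))$ takes at most
$$\exp\big(CnM^{2-\eta}\theta^{-1}\log M\big) \tag{14}$$
values.

*Splitting the symbols.* Put
$$p_j=s_j\mathbf 1\{\|s_j\|>1/\epsilon\},\qquad u_j=s_j-p_j-\mathbb E(s_j-p_j).$$
The $u_j$ are independent and centered. They satisfy $\|u_j\|\le2/\epsilon$ and $\operatorname{Cov}u\preceq I$.

### B. Side Information

Let $Z$ consist of the following observations, for all groups $b$ and times $t$:
$$\tilde G_b(t)s_b(t)+M^{-1}w_b(t),\qquad p(t)+\epsilon w'(t),\qquad \sqrt\delta\,u(t)+w''(t). \tag{15}$$
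The noises are independent standard Gaussian vectors. The constant $\delta\in[0,\epsilon]$ is chosen in part C.

We bound the information that $Z$ carries about the collection $W$ of all messages, per channel use. The first family in (15) carries at most $\frac12gr\log(1+2\rho M^2)=o(M)$ nats. For the second, let $\pi=\Pr(p_j\ne0)\le d\epsilon^2$ and let $h_2$ be the binary entropy. Each encoder then contributes at most
$$h_2(\pi)+\frac{\pi d}2\log\Big(1+\frac1{\pi\epsilon^2}\Big)\le C\epsilon.$$
The third family carries at most $\epsilon N/2$ nats. Since the $W_k$ are independent,
$$\frac1n\sum_kI(W_k;Z)\le\frac1nI(W;Z)\le C\epsilon M+o(M). \tag{16}$$

Next, write $n_k$ as a sum of $g$ independent $\mathcal N(0,I_2/g)$ vectors $n_{kb}$. Put $y_{kb}=H_k^{\mathsf T}G_bs_b+n_{kb}$, so that $y_k=\sum_by_{kb}$. Define
$$S_k(t)=\big(W_k,\ (y_{kb}(t'))_{b\le g,\ t'<t}\big).$$
The chain rule gives
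$$I(W_k;y_k^n)\le I(W_k;Z)+\sum_tI(S_k(t);y_k(t)\mid Z). \tag{17}$$

Put $a_k=H_k^{\mathsf T}G^{\rm lo}$ and $\hat a_k=\hat H_k^{\mathsf T}G^{\rm lo}$. Up to a function of $Z$, the output $y_k$ equals $a_ku+\Delta_k+n_k$, where
$$\Delta_k=H_k^{\mathsf T}\Big((G^{\rm mid}+G^{\rm hi}-\tilde G)s-M^{-1}\sum_bw_b-\epsilon G^{\rm lo}w'\Big).$$
By Lemma 1(b) and the choice of $\theta$, we have $\operatorname{Av}\sum_k\mathbb E\|\Delta_k\|^2\le C\epsilon^2M+o(M)$. Apply Lemma 2 to the two conditional entropies in each term of the sum in (17). By (13) and the Cauchy–Schwarz inequality, deleting all $\Delta_k$ changes the averaged sum over users by at most $C\epsilon M+o(M)$. Therefore
$$\sum_k\mu_kR_k\le\operatorname{Av}\sum_k\mu_k\mathcal I_k+C\epsilon M+o(M), \tag{18}$$
where $\mathcal I_k=I(S_k(t);a_ku+n_k\mid Z)$.

Call user $k$ *regular* at time $t$ if $\|\hat a_k\|_F\le1/\epsilon$. We always have
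$$\mathcal I_k\le\log(1+\|a_k\|_F^2/2)\le\|a_k\|_F.$$
The mean of $\|a_k-\hat a_k\|_F^2$ over the estimation error is at most $2\rho$. An irregular user thus contributes at most $C\epsilon\|\hat a_k\|_F^2$ on average. By (13), we may restrict the sum in (18) to regular users.

### C. Size of the Private Side Information

Define the error covariances
$$E=\mathbb E\operatorname{Cov}(u(t)\mid Z),\qquad E_k=\mathbb E\operatorname{Cov}(u(t)\mid Z,S_k(t)).$$
They satisfy $0\preceq E_k\preceq E\preceq I$. Let $Z'$ denote the first two families in (15) and $Z_\delta''$ the third, and put $S_k=S_k(n+1)$. Then
$$I(S_k;Z_\delta''\mid Z')=I(u^n;Z_\delta''\mid Z')-I(u^n;Z_\delta''\mid Z',S_k).$$
By Lemma 3, and because $S_k$ contains $S_k(t)$, the derivative of this quantity in $\delta$ is at least $\frac12\sum_t\operatorname{tr}(E-E_k)$. By data processing, the quantity itself is at most
$$I(S_k;W)\le nR_k+\frac g2\sum_t\|H_k^{\mathsf T}G\|_F^2.$$
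Sum over $k$, average, and integrate over $\delta\in[0,\epsilon]$. By (13), some deterministic $\delta$ satisfies
$$\operatorname{Av}\sum_k\operatorname{tr}(E-E_k)\le CgM/\epsilon. \tag{19}$$
We fix this value.

### D. Entropy of the Interference

Fix a regular user $k$ and write $a=a_k$. Let
$$\mathcal J_k=\{j:\|\hat a_{kj}\|_F^2>\lambda\},\qquad |\mathcal J_k|\le\frac1{\epsilon^2\lambda}.$$
Obtain $a'$ from $a$ by zeroing the columns of the encoders in $\mathcal J_k$. Obtain $a''$ by zeroing the columns of every group that meets $\mathcal J_k$.

The information $(Z,S_k(t))$ splits into parts $\mathcal F_1,\dots,\mathcal F_g$, one for each group, and the pairs $(u_b,\mathcal F_b)$ are independent. Consequently, $E_k$ is block diagonal over the groups. Since adding a conditionally independent term cannot decrease entropy,
$$h(au+n_k\mid Z,S_k(t))\ge h(a''u+n_k\mid Z,S_k(t)).$$
Put $\zeta_b=a_b''(u_b-\mathbb E[u_b\mid\mathcal F_b])$. The $u_j$ are independent, centered and bounded by $2/\epsilon$, so
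$$\mathbb E\|\zeta_b\|^4\le16\,\mathbb E\|a_b''u_b\|^4\le C\epsilon^{-4}\|a_b'\|_F^4.$$

Let $\mathbb E'$ average over the estimation errors and the assignment, with the estimates fixed. The matrix $a$ does not depend on the assignment, and $\mathbb E'\|a\|_F^4\le C\epsilon^{-4}$. Also
$$\mathbb E'\sum_j\|a_{kj}-\hat a_{kj}\|_F^4\le C\sum_j\|G_j^{\rm lo}\|_F^4\le C\theta/M.$$
Two distinct encoders share a group with probability $1/g$. Hence
$$\mathbb E'\sum_b\|a_b'\|_F^4\le C\Big(\frac\lambda{\epsilon^2}+\frac\theta M+\frac1{\epsilon^4g}\Big),\qquad \mathbb E'\|a'-a''\|_F^2\le\frac C{\epsilon^4\lambda g}. \tag{20}$$

Choose first $\lambda$ small, then $g$ large, and then $M$ large. By Markov's inequality and (20), Lemma 4 applies to the $\zeta_b$ with accuracy $\epsilon$, except with probability at most $\epsilon^4$. On the exceptional event, the entropy falls short of the Gaussian value by at most $\|a\|_F$. By the Cauchy–Schwarz inequality, this event contributes at most $C\epsilon$ to the mean.

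By block diagonality, replacing $a''$ with $a'$ in the Gaussian value costs at most $\frac12\|a'-a''\|_F^2$. This has mean at most $\epsilon$ for large $g$. Finally, we bound $h(au+n_k\mid Z)$ by the Gaussian entropy of the same covariance. The result is
$$\mathcal I_k\le\frac12\log\det(I+aEa^{\mathsf T})-\frac12\log\det(I+a'E_ka'^{\mathsf T})+\ell_k, \tag{21}$$
where $\ell_k\ge0$ and $\mathbb E'\ell_k\le C\epsilon$.

### E. Reduction to Subspaces

Let $P_k$ be the part of $E-E_k$ with eigenvalues above $\epsilon$. Since $P_k\preceq E$, we can write $P_k=E^{1/2}X_kE^{1/2}$ with $0\preceq X_k\preceq I$ and $\operatorname{rank}X_k=\operatorname{rank}P_k$. By (19),
$$\operatorname{Av}\sum_k\operatorname{rank}X_k\le CgM/\epsilon^2. \tag{22}$$
Let $\Pi_k$ project onto the span of the range of $X_k$ and of the columns of $E^{1/2}$ that belong to $\mathcal J_k$. For irregular users, take $\mathcal J_k=\emptyset$. Then
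$$E_k+\epsilon I\succeq E^{1/2}(I-\Pi_k)E^{1/2},\qquad (a-a')E^{1/2}(I-\Pi_k)=0.$$
Put $\bar G=G^{\rm lo}E^{1/2}$, so that $\|\bar G\|^2\le\theta/M$ and $\|\bar G\|_F^2\le2\rho$. Inequality (21) now gives
$$\mathcal I_k\le\frac12\log\frac{\det(I+H_k^{\mathsf T}\bar G\bar G^{\mathsf T}H_k)}{\det(I+H_k^{\mathsf T}\bar G(I-\Pi_k)\bar G^{\mathsf T}H_k)}+\epsilon\|a_k\|_F^2+\ell_k.$$

The current error $\mathbf e_k(t)$ is independent of $\hat{\mathbf H}(t)$, $\bar G$, $\Pi_k$ and the regularity of user $k$. Let $Q$ be either $\bar G\bar G^{\mathsf T}$ or $\bar G(I-\Pi_k)\bar G^{\mathsf T}$. By Lemma 1(c), the mean square of
$$H_k^{\mathsf T}QH_k-\hat H_k^{\mathsf T}Q\hat H_k-(\operatorname{tr}\underline\Xi_kQ)I_2$$
over this error is at most
$$C(\|Q\|_F^2+\|Q\hat H_k\|_F^2)\le C\epsilon^{-2}\theta/M.$$
The two values of $\operatorname{tr}\underline\Xi_kQ$ differ by at most $(\theta/M)\operatorname{rank}\Pi_k$. Moreover, $\log\det(I+\cdot)$ is Lipschitz on positive semidefinite $2\times2$ matrices. Using (13), (18) and (22), we conclude that
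$$\sum_k\mu_kR_k\le\operatorname{Av}\sum_{k\ \rm regular}\mu_k\,r_k(\bar G,\Pi_k)+C\epsilon M+o(M). \tag{23}$$

### F. Dependence on the Current Channel

Let $\mathcal Y_t$ consist of $\tilde U$, the assignment, and the channels and estimates before time $t$. The conditional law of $(u(t),Z,S_k(t))$ depends only on $\mathcal Y_t$, because the precoder is causal. Thus $E$ and the $X_k$ are functions of $\mathcal Y_t$.

Form a list $\mathcal L(\mathcal Y_t)$ of tuples $(\Pi_k)_k$ by letting each $\mathcal J_k$ range over all sets of size at most $1/(\epsilon^2\lambda)$. If $\sum_k\operatorname{rank}X_k$ exceeds $\epsilon^{-2}$ times the bound in (22), take the list to be empty instead. This happens with averaged probability at most $\epsilon^2$.

For a large constant $D\ge1/\epsilon$, depending only on $\epsilon,\rho,\kappa$, the list satisfies the hypotheses of Theorem 1. By Lemma 1(b), we may also assume $\|\hat{\mathbf H}(t)\|^2\le DM$ with probability $1-o(1)$.

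In the rest of the proof, mutual information refers to the randomness of the channels. The estimates are independent over time and independent of the errors and the assignment. By (14),
$$\frac1n\sum_tI(\hat{\mathbf H}(t);\mathcal Y_t)=\frac1n\sum_tI(\hat{\mathbf H}(t);\tilde U\mid\hat{\mathbf H}^{t-1})\le CM^{2-\eta}\theta^{-1}\log M.$$
If $\hat{\mathbf H}(t)$ and $\mathcal Y_t$ were independent, the exceptional event of Theorem 1 for $\mathcal L(\mathcal Y_t)$ would have probability at most $\exp(-cM^2/\theta)$. By Lemma 5, its true probability, averaged over $t$, is $O(M^{-\eta}\log M)=o(1)$.

Regular users satisfy $\|\hat H_k^{\mathsf T}\bar G\|_F\le1/\epsilon\le D$, and all $r_k$ are nonnegative. Hence the sum in (23) is at most $f^\circ(\mu)+\epsilon M$, except with probability $\epsilon^2+o(1)$. It is always at most $K/\epsilon$. This proves (12). ∎

## Appendix III: Proof of Theorem 2(ii)

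By time sharing, it suffices to approach $R^\circ(q)$ for a given $q\in\mathcal Q$.

Put $\bar q_k=\min(q_k,D/M)$ if $\Phi_k\ne0$, and $\bar q_k=0$ otherwise. Let $x_k=\operatorname{tr}\Phi_kT(q,R^\circ(q))$ and $\bar R_k=\log(1+\bar q_kx_k)$. Then $T(\bar q,\bar R)\succeq T(q,R^\circ(q))$, so Proposition 1(b) gives $R^\circ(\bar q)\ge\bar R$. The total rate loss is at most
$$\sum_{k:\ q_k>D/M}\log(q_kM/D)\le\rho M/D.$$
Taking $D=2\rho/\epsilon$, we may therefore assume $q=\bar q\ne0$. We keep only the users with $q_k>0$.

Let $\mathbf A$ be the matrix inverted in (2), and let $\mathbf v_k$ be the unit vector along $\mathbf A^{-1}\hat{\mathbf h}_k$. Put $P=\sum_kq_k$ and
$$c_{kj}=\mathbf v_j^{\mathsf H}(\hat{\mathbf h}_k\hat{\mathbf h}_k^{\mathsf H}+\Xi_k)\mathbf v_j+1/P.$$
The Markov chain that jumps from $j$ to $k$ at rate $q_kc_{kj}$ has a positive stationary measure $(p_k)$ of total mass $P$. Its balance equations are
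$$q_k\sum_jc_{kj}p_j=p_k\sum_jq_jc_{jk}=p_k\mathbf v_k^{\mathsf H}\mathbf A\mathbf v_k.$$

Transmit $\mathbf x=\sum_k\sqrt{p_k}\mathbf v_ks_k$ with independent $s_k\sim\mathcal{CN}(0,1)$. Given $\hat{\mathbf H}$, the variance of $y_k$ is $\sum_jc_{kj}p_j$. By the balance equations, the best linear estimate of $s_k$ from $y_k$ has mean square error
$$1-\frac{q_k|\hat{\mathbf h}_k^{\mathsf H}\mathbf v_k|^2}{\mathbf v_k^{\mathsf H}\mathbf A\mathbf v_k}=1-q_k\hat{\mathbf h}_k^{\mathsf H}\mathbf A^{-1}\hat{\mathbf h}_k.$$
The Gaussian entropy bound and Jensen's inequality give
$$I(s_k;y_k\mid\mathbf H,\hat{\mathbf H})\ge-\log\big(1-\mathbb E\,q_k\hat{\mathbf h}_k^{\mathsf H}\mathbf A^{-1}\hat{\mathbf h}_k\big)=R_k^\circ(q)+O(M^{-1/2}).$$
The last step is Proposition 2 with $Y_k=\sqrt{q_k}I_2$.

Independent Gaussian random codebooks achieve these mutual informations under single-user decoding. Draw them with variance slightly below one. Since they have exponentially many codewords, their empirical means and variances concentrate at all $n$ times simultaneously. Some deterministic choice therefore meets both the error requirement and the power constraint. Letting the variance tend to one completes the proof. ∎

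## Appendix IV: Important Lemmas

**Lemma 1 (Standard Gaussian estimates).**

(a) An $L$-Lipschitz function of a standard Gaussian vector exceeds its mean by $z$ with probability at most $e^{-z^2/(2L^2)}$.

(b) $\Pr(\|\mathbf H\|>C\sqrt M+z)\le e^{-z^2/2}$ for a constant $C=C(\kappa)$. The same holds for $\hat{\mathbf H}$.

(c) Let $\mathbf h\sim\mathcal{CN}(0,\Phi)$ with $\Phi\preceq I$, let $H=[\mathbf h,\mathrm i\mathbf h]$, and let $X$ be a fixed real matrix. The mean of $H^{\mathsf T}XH$ is $(\operatorname{tr}\underline\Phi X)I_2$ plus an antisymmetric matrix, which vanishes when $X$ is symmetric. Each entry has variance at most $2\|X\|_F^2$.

*Proof:* Part (a) is Gaussian concentration. For unit vectors $\mathbf a,\mathbf b$, the variable $\mathbf a^{\mathsf H}\mathbf H\mathbf b$ is Gaussian with variance at most one. A net argument and (a) then give (b). Part (c) follows from circular symmetry and the variance formula for Gaussian quadratic forms. ∎

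**Lemma 2 (Continuity of entropy [21]).** Let $X,X'$ be random vectors in $\mathbb R^2$, and let $w$ be an independent standard Gaussian vector. For an absolute constant $C$,
$$|h(X+w)-h(X'+w)|\le C\big(1+\|X\|_{L^2}+\|X'\|_{L^2}\big)\,\mathcal W_2(X,X'),$$
where $\mathcal W_2$ is the quadratic Wasserstein distance.

By the Cauchy–Schwarz inequality, the bound also holds for entropies conditioned on any $\mathcal F$, with $\|X-X'\|_{L^2}$ in place of $\mathcal W_2$, provided $w$ is independent of $(X,X',\mathcal F)$.

**Lemma 3 (Information and estimation error [20]).** Let $X$ be a square-integrable real vector, and let $w$ be standard Gaussian and independent of $(X,\mathcal F)$. Then
$$\frac d{d\delta}I(X;\sqrt\delta X+w\mid\mathcal F)=\frac12\,\mathbb E\operatorname{tr}\operatorname{Cov}(X\mid\sqrt\delta X+w,\mathcal F).$$

**Lemma 4 (Conditional central limit theorem).** For all $v,\epsilon>0$ there exists $\epsilon'>0$ with the following property. Let $(\zeta_b,\mathcal F_b)$ be finitely many independent pairs with $\zeta_b\in\mathbb R^2$ and $\mathbb E[\zeta_b\mid\mathcal F_b]=0$. Put $\Sigma=\sum_b\mathbb E\zeta_b\zeta_b^{\mathsf T}$, and let $w$ be an independent standard Gaussian vector. If $\operatorname{tr}\Sigma\le v$ and $\sum_b\mathbb E\|\zeta_b\|^4\le\epsilon'$, then
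$$h\Big(\sum_b\zeta_b+w\ \Big|\ (\mathcal F_b)_b\Big)\ge\log(2\pi e)+\frac12\log\det(I+\Sigma)-\epsilon.$$

*Proof:* Otherwise there is a sequence of counterexamples along which $\epsilon'\to0$ and $\Sigma$ converges. The conditional covariance of $\sum_b\zeta_b$ is a sum of independent matrices, with mean $\Sigma$ and total variance at most $\epsilon'$. The sum of the conditional fourth moments tends to zero in probability.

The $\zeta_b$ are conditionally independent. By Lyapunov's central limit theorem and the convergence of second moments, the conditional law of their sum converges in probability, in $\mathcal W_2$, to the limiting Gaussian law. By Lemma 2, the entropy of this law after adding $w$ converges in probability to the Gaussian value. That entropy is always at least $h(w)$, so Fatou's lemma gives a contradiction. ∎

**Lemma 5 (Change of measure).** Suppose an event has probability at most $e^{-z}$ under the product of the laws of $X$ and $Y$. Under their joint law, it has probability at most $(I(X;Y)+\log2)/z$.

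*Proof:* Apply the data-processing inequality for relative entropy to the indicator of the event. ∎

## References

[1] S. Wagner, R. Couillet, M. Debbah, and D. T. M. Slock, "Large system analysis of linear precoding in correlated MISO broadcast channels under limited feedback," *IEEE Trans. Inf. Theory*, 2012; arXiv:0906.3682.

[2] H. Weingarten, Y. Steinberg, and S. Shamai, "The capacity region of the Gaussian multiple-input multiple-output broadcast channel," *IEEE Trans. Inf. Theory*, 2006.

[3] P. Viswanath and D. Tse, "Sum capacity of the vector Gaussian broadcast channel and uplink–downlink duality," *IEEE Trans. Inf. Theory*, 2003.

[4] C. Peel, B. Hochwald, and A. Swindlehurst, "A vector-perturbation technique for near-capacity multiantenna multiuser communication, Part I," *IEEE Trans. Commun.*, 2005.

[5] S. Christensen, R. Agarwal, E. de Carvalho, and J. Cioffi, "Weighted sum-rate maximization using weighted MMSE for MIMO-BC beamforming design," *IEEE Trans. Wireless Commun.*, 2008.

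[6] K. Shen and W. Yu, "Fractional programming for communication systems, Parts I and II," *IEEE Trans. Signal Process.*, 2018.

[7] J. Hoydis, S. ten Brink, and M. Debbah, "Massive MIMO in the UL/DL of cellular networks: How many antennas do we need?" *IEEE J. Sel. Areas Commun.*, 2013.

[8] R. Zakhour and S. Hanly, "Base station cooperation on the downlink: Large system analysis," *IEEE Trans. Inf. Theory*, 2012.

[9] L. Sanguinetti, E. Björnson, M. Debbah, and A. Moustakas, "Optimal linear precoding in multi-user MIMO systems: A large system analysis," arXiv:1408.6369.

[10] H. Sifaou, A. Kammoun, L. Sanguinetti, M. Debbah, and M.-S. Alouini, "Max–min SINR in large-scale single-cell MU-MIMO: Asymptotic analysis and low-complexity transceivers," *IEEE Trans. Signal Process.*, 2017.

[11] S. Wagner and D. T. M. Slock, "Weighted sum rate maximization of correlated MISO broadcast channels under linear precoding: A large system analysis," in *Proc. IEEE SPAWC*, 2011.

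[12] D. Tse and S. Hanly, "Linear multiuser receivers: Effective interference, effective bandwidth and user capacity," *IEEE Trans. Inf. Theory*, 1999.

[13] M. Dai, B. Clerckx, D. Gesbert, and G. Caire, "A rate splitting strategy for massive MIMO with imperfect CSIT," *IEEE Trans. Wireless Commun.*, 2016.

[14] A. Gholami Davoodi and S. A. Jafar, "Aligned image sets under channel uncertainty: Settling conjectures on the collapse of degrees of freedom under finite precision CSIT," *IEEE Trans. Inf. Theory*, 2016.

[15] C. Hellings, M. Joham, and W. Utschick, "QoS feasibility in MIMO broadcast channels with widely linear transceivers," *IEEE Signal Process. Lett.*, 2013.

[16] G. Bresler, A. Parekh, and D. Tse, "The approximate capacity of the many-to-one and one-to-many Gaussian interference channels," *IEEE Trans. Inf. Theory*, 2010.

[17] B. Nazer, M. Gastpar, S. A. Jafar, and S. Vishwanath, "Ergodic interference alignment," *IEEE Trans. Inf. Theory*, 2012.

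[18] R. Eldan, "Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation," *Probab. Theory Related Fields*, 2020.

[19] A. El Alaoui and A. Montanari, "An information-theoretic view of stochastic localization," *IEEE Trans. Inf. Theory*, 2022.

[20] D. Guo, S. Shamai, and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, 2005.

[21] Y. Polyanskiy and Y. Wu, "Wasserstein continuity of entropy and outer bounds for interference channels," *IEEE Trans. Inf. Theory*, 2016.

[22] A. Guionnet and O. Zeitouni, "Concentration of the spectral measure for large matrices," *Electron. Commun. Probab.*, 2000.

[23] A. Tulino and S. Verdú, *Random Matrix Theory and Wireless Communications*. Now Publishers, 2004.
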